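\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{layered}{Layered repair}
\newtheorem*{weakest}{Weakest-first augmentation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Suc}{\mathcal{S}}

\begin{document}

\title{The Capacity of Distributed Storage under Random Node Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the capacity of a distributed storage system whose nodes fail at random and whose repairer has a limited read rate. Earlier work identified this capacity only in the limit of vanishing storage overhead. For Poisson failures we show that the largest fraction of the raw storage that can hold data is exactly $r\ln(1+1/r)$, where $r$ is the ratio of the read rate to the rate at which failures erase bits. For an arbitrary lifetime distribution, the capacity is the value of a scheduling problem on a single node. It is attained by arranging the nodes in layers according to age and tuning the code rate of each layer. The converse allows adaptive repairers, nonlinear codes, computation inside the nodes, and unlimited writing.
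\end{abstract}

\section{Introduction}
A storage system that must outlive its hardware spends two resources. Spare capacity absorbs failures, and network traffic restores what the failures destroyed. Regenerating codes~\cite{Dimakis} give the tradeoff between the two when every failed node is rebuilt at once, on its own, and under the worst order of failures. A repairer can do much more than that. It can wait, handle many failures together, move data between healthy nodes, and exploit the randomness of the failures. Luby~\cite{Luby} asked for the tradeoff when all of this is allowed. In his formulation $N$ nodes of $c$ bits fail according to a Poisson process and are replaced by empty nodes, while a repairer with little memory reads bits at $r$ times the rate at which they are erased. The {\em capacity} $C(r)$ is the largest fraction of the $Nc$ bits that can hold source data for a long time.

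Luby proved that $1-C(r)\geq(1-o(1))/(2r)$ as $r\to\infty$. Luby and Richardson~\cite{LR}, refining the liquid storage of~\cite{Liquid}, gave algorithms that meet this bound asymptotically. These results fix the leading term of the overhead when the overhead tends to zero. To our knowledge, the value of $C(r)$ has not been determined for any fixed $r>0$. Neither has the capacity for other lifetime distributions, although measured disk failures are far from Poisson~\cite{SG}.

We answer both questions. For Poisson failures,
\begin{equation}\label{eq:main}
C(r)=r\ln\left(1+\frac1r\right)\qquad\text{for every }r>0.
\end{equation}
For example, a repairer that reads one bit per erased bit can keep a fraction $\ln2\approx0.693$ of the storage filled with data, and no more. Expanding~\eqref{eq:main} as $1-\frac1{2r}+\frac1{3r^2}-\cdots$ recovers the known asymptotics.

The results come in three parts. The first (Sections~\ref{sec:schedules} and~\ref{sec:layers}) introduces {\em read schedules} for a single node, and turns any schedule into a storage system for $N$ nodes. The second (Section~\ref{sec:converse}) shows that no repairer can outperform the best mixture of schedules. Together they give the capacity for every lifetime distribution with finite mean (Theorem~\ref{th:capacity}). The third part (Section~\ref{sec:poisson}) treats Poisson failures. There we derive~\eqref{eq:main}, attain it without ever overwriting a node, and prove a strong converse. Below capacity the data survive for exponentially many node lifetimes, and above capacity they are lost within a constant number of lifetimes.

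Our approach shares two features with the Treeplication scheme of Gandelman and Cassuto~\cite{GC}. One is to regard the available fragments as a random population divided into layers, and to optimize the allocation across layers by a recursion. The other is to spend newly born nodes on {\em augmenting} the data units in the poorest health. In~\cite{GC} the layers are the levels of an XOR tree, and the purpose is communication-efficient recovery of a data unit. Here the layers are ranges of node age. We use Reed--Solomon codes~\cite{RS} in place of the tree, because our repairer decodes whole data units.

Several other ingredients have precedents. Postponing repair until many fragments are missing is the lazy repair of~\cite{TotalRecall,Liquid}, and adapting redundancy to device age was proposed in~\cite{HeART}. The first step of our converse, which compresses the source using the bits read from nodes before they fail, is the method of~\cite{Luby}. The single-node problem that we arrive at is a relative of classical inspection and checkpointing problems~\cite{BHP,Young}. What makes the converse exact is a decomposition of the reads from each node into $c$ interleaved schedules.

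\subsection{The random-failure model}\label{subsec:model}
The system has $N$ {\em positions}, each occupied by a node that stores $c$ bits. When a node fails its content is lost, and an all-zero node is born in its position. Node lifetimes $D$ are positive, independent and identically distributed, with survival function $S(a)=\Pr(D>a)$. We take the mean lifetime as the unit of time, so $\int_0^\infty S(a)\,da=1$. Poisson failures are the case $S(a)=e^{-a}$.

The positions run independent stationary renewal processes. We use two standard consequences of stationarity: at any fixed time, both the age and the remaining life of the node in a position have density $S$; and the expected number of births in a position during $(0,T]$ is $T$. In particular, bits are erased at the average rate $Nc$. The {\em failure history} consists of the ages at time $0$ and the subsequent failure times. It is revealed as it happens.

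The source $X$ is uniform on $\{0,1\}^K$ and independent of the failures. At time $0$ an arbitrary encoder fills the nodes and an $m$-bit {\em repairer memory}, as a function of $X$ and the initial ages. The repairer then performs operations at times of its choice. In an operation it sends an arbitrary instruction to one node, and the node updates its content as a function of the content and the instruction. In a {\em read} the node also returns one bit, which is again an arbitrary function of the content and the instruction. Only these returned bits are charged, and $R(T)$ denotes their number up to time $T$.

The repairer may adapt to everything it reads. However, its behavior after any time $t$ depends on the past only through its memory at time $t$, the failure history, and a random seed that is independent of the source and the failures. Its rules are measurable, are defined for every history, and produce finitely many operations in bounded time. A failure precedes any operation at the same instant. Since instructions are free, the model covers transfers between nodes, with each bit charged as it leaves a node. We call a repairer {\em plain} if it only copies stored bits and overwrites them.

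At time $T$ a decoder sees the nodes, the memory, the failure history and the seed. We write $\Suc$ for the event that it outputs $X$.

\begin{defn}
A fraction $\kappa$ is \textbf{achievable at read rate $r$} if there is a sequence of systems with $N,c,T\to\infty$ and $m=o(Nc)$ in which
\[K\geq\kappa Nc,\qquad \E R(T)\leq rNcT,\qquad \Pr(\Suc)\to1.\]
The \textbf{capacity} $C_S(r)$ is the supremum of the achievable fractions.
\end{defn}

\section{Read Schedules}\label{sec:schedules}
Consider one node that is read in full at prescribed ages. Data placed on it is of use only if the node survives until the next read. The useful part of its life therefore ends at its last read.

\begin{defn}
A \textbf{schedule} is a finite, possibly empty, sequence of ages $\ba=(a_1,\ldots,a_J)$ with $0=a_0\leq a_1\leq\cdots\leq a_J$. Its \textbf{yield} and \textbf{cost} are
\begin{equation}\label{eq:UQ}
U(\ba)=\sum_{l=1}^J(a_l-a_{l-1})S(a_l),\qquad Q(\ba)=\sum_{l=1}^JS(a_l).
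\end{equation}
\end{defn}
A read at age $a_l$ takes place if and only if $D>a_l$. Hence $Q(\ba)$ is the expected number of reads, and $U(\ba)$ is the expected age at the last read, taken as $0$ if there is none. In particular $0\leq U(\ba)\leq1$.

\begin{defn}
For $r\geq0$, let $F(r)$ be the supremum of the average yield over all finite mixtures of schedules with average cost at most $r$. For $\lambda\geq0$, let
\[V(\lambda)=\sup_{\ba}\,[U(\ba)-\lambda Q(\ba)].\]
\end{defn}

\begin{lemma}\label{lem:dual}
The function $F$ is continuous on $(0,\infty)$, and for $r>0$,
\begin{equation}\label{eq:dual}
F(r)=\min_{\lambda\geq0}\,[\lambda r+V(\lambda)].
\end{equation}
\end{lemma}
\begin{IEEEproof}
Averaging $U\leq\lambda Q+V(\lambda)$ over a mixture gives $F(r)\leq\lambda r+V(\lambda)$ for every $\lambda\geq0$. By its definition $F$ is bounded, nondecreasing and concave. It is therefore continuous at $r>0$ and has a supergradient $\lambda\geq0$ there. For this $\lambda$, every schedule satisfies $U\leq F(Q)\leq F(r)+\lambda(Q-r)$. Thus $\lambda r+V(\lambda)\leq F(r)$.
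\end{IEEEproof}

The value $V(\lambda)$ can be found one read at a time. If $v(b)$ is the best total contribution of the reads that follow a read at age $b$, then $V(\lambda)=v(0)$ and
\[v(b)=\max\Big\{0,\ \sup_{a\geq b}\big[(a-b-\lambda)S(a)+v(a)\big]\Big\}.\]
We solve this recursion for Poisson failures in Section~\ref{sec:poisson}. The next bound needs no knowledge of $S$.

\begin{proposition}\label{prop:universal}
For every lifetime distribution and every $r>0$, we have $F(r)\geq1-1/(2r)$.
\end{proposition}
\begin{IEEEproof}
Let $\sigma=1/r$, draw $\phi$ uniformly from $(0,\sigma]$, and take $a_l=\phi+(l-1)\sigma$ for $l\leq J$. The expected cost is at most $\sigma^{-1}\int_0^\infty S=r$. For a fixed lifetime $D$, the distance from $D$ down to the last point of $\phi+\sigma\mathbb{Z}$ below it has mean $\sigma/2$. For large $J$, the age at the last read is at least that point. By monotone convergence the expected yield has a limit of at least $1-\sigma/2$ as $J\to\infty$. Hence $\lambda r+V(\lambda)\geq1-\sigma/2$ for all $\lambda\geq0$, and Lemma~\ref{lem:dual} applies.
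\end{IEEEproof}

\section{Storage with Age Layers}\label{sec:layers}
We now convert a schedule into a storage system. Fix a time step $\delta>0$.

\begin{defn}
For $n\in\mathbb{Z}$, \textbf{cohort} $n$ is the set of nodes born during $((n-1)\delta,n\delta]$.
\end{defn}

\begin{lemma}\label{lem:cohort}
Let $j\geq0$ and $s_j=\int_{j\delta}^{(j+1)\delta}S(a)\,da$. The number of members of cohort $n$ alive at time $(n+j)\delta$ is binomial with parameters $N$ and $s_j$. For $0<\gamma<1$, it is below $(1-\gamma)s_jN$ with probability at most $e^{-\gamma^2s_jN/2}$.
\end{lemma}
\begin{IEEEproof}
A position holds such a member exactly when its node has age in $[j\delta,(j+1)\delta)$ at that time. This has probability $s_j$, independently across positions. The tail estimate is the Chernoff bound.
\end{IEEEproof}

Let $\ba$ be a nonempty schedule. We may assume $0<a_1<\cdots<a_J$ and $S(a_J)>0$, since deleting the offending entries preserves the yield and does not increase the cost. Put $j_l=\lceil a_l/\delta\rceil$, with $\delta$ small enough that $0=j_0<j_1<\cdots<j_J$ and $s_{j_J}>0$. Cohort $n$ belongs to {\em layer} $l$ from time $(n+j_{l-1})\delta$ until time $(n+j_l)\delta$. Layer $l$ thus contains $j_l-j_{l-1}$ cohorts at all times.

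Each cohort in layer $l$ holds its own data unit of $k_lc$ bits, where
\begin{equation}\label{eq:kl}
k_l=\lfloor(1-\gamma)s_{j_l}N\rfloor.
\end{equation}
The unit is encoded by an $[N,k_l]$ Reed--Solomon code, and a member in position $i$ stores fragment $i$. Any $k_l$ members determine the unit. The code has symbols of $\lceil\log_2N\rceil$ bits, so a unit consists of many codewords, which we call {\em stripes}. Each stripe occupies one symbol of every member. At time $0$ the encoder places the units on cohorts $0,-1,\ldots,1-j_J$. At each time $n\delta$ with $n\geq1$, one cohort leaves each layer and another enters it, and the repairer does the following.

\begin{layered}
For each stripe in turn:
\begin{enumerate}
\item For every $l$, read the stripe from $k_l$ live members of cohort $n-j_l$, and decode it. Halt if there are too few members.
\item For every $l$, encode the stripe decoded in layer $l$ and write it on all live members of cohort $n-j_{l-1}$.
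\end{enumerate}
\end{layered}

A data unit stays in its layer forever, while the cohorts pass through the layers. A cohort that moves from layer $l$ to layer $l+1$ has each symbol overwritten only after step 1 has been completed for that stripe. Since $\sum_lk_l\leq N$, the repairer needs $O(N\log N)$ bits of memory.

\begin{theorem}\label{th:achieve}
Let $r>0$ and $0<\kappa<F(r)$. There is an $\alpha>0$ such that, whenever $N$ and $c/\log N$ are large enough, a plain repairer with $m=O(N\log N)$ maintains at least $\kappa Nc$ bits with the following guarantees. For every $T$ we always have $R(T)\leq rNcT$, and the source is recoverable throughout $[0,T]$ except with probability at most $(T+1)e^{-\alpha N}$.
\end{theorem}
\begin{IEEEproof}
First take a single schedule. As $\delta\to0$ we have $j_l\delta\to a_l$. We also have $s_{j_l}/\delta\to S(a_l)$, because $S$ is right-continuous and the interval defining $s_{j_l}$ lies in $[a_l,a_l+2\delta)$. The stored fraction and the normalized read rate of layered repair are
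\[\frac1N\sum_l(j_l-j_{l-1})k_l\qquad\text{and}\qquad\frac1{N\delta}\sum_lk_l.\]
By~\eqref{eq:kl} these are arbitrarily close to $U(\ba)$ and $Q(\ba)$ when $\delta$ and $\gamma$ are small and $N$ is large.

Suppose that every cohort leaving a layer $l$ during $(0,T+j_J\delta]$ has at least $k_l$ live members when it leaves. Those members were alive when the cohort received its unit, and at all times in between. By induction over the steps, the repairer does not halt and every unit is recoverable throughout $[0,T]$. The supposition involves at most $J(T/\delta+j_J)$ events. By Lemma~\ref{lem:cohort}, each fails with probability at most $e^{-\gamma^2s_{j_J}N/2}$.

By continuity of $F$, some finite mixture has average cost strictly below $r$ and average yield strictly above $\kappa$. Divide the symbols of every node among the schedules in the proportions of this mixture, and run layered repair separately on each part. Rounding is negligible when $c/\log N$ is large. A union bound over the parts completes the proof.
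\end{IEEEproof}

\section{Converse for All Repairers}\label{sec:converse}
Now fix an arbitrary system and a horizon $T$. At any time, a node matters for the future only through its content, and also only through the bits that it will return before it fails. We charge it the smaller of the two amounts.

\begin{defn}
For $t\in[0,T]$, let $\ell_i(t)$ be the number of reads during $(t,T]$ from the node that occupies position $i$ at time $t$. If that node is still alive at time $T$, set $\ell_i(t)=\infty$. The \textbf{description length} at time $t$ is
\begin{equation}\label{eq:L}
L(t)=m+N+\sum_{i=1}^N\min\{c,\ell_i(t)\}.
\end{equation}
\end{defn}

\begin{lemma}\label{lem:describe}
For every fixed $t\in[0,T]$ and every real $B$,
\begin{equation}\label{eq:describe}
\Pr(\Suc,\ L(t)\leq B)\leq2^{B+1-K}.
\end{equation}
Consequently $K\Pr(\Suc)\leq\E L(t)+2$.
\end{lemma}
\begin{IEEEproof}
Condition on the seed and on the entire failure history up to $T$. The source remains uniform. Call a node present at time $t$ {\em marked} if $\ell_i(t)\geq c$. Form a string from the following items, in order: the memory at time $t$; $N$ bits indicating the marked nodes; the contents of the marked nodes at time $t$; and the bits returned after time $t$ by the unmarked nodes present at time $t$, in the order in which they are read. This string has length $L(t)$.

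The string allows us to simulate the system from time $t$ to time $T$. The repairer starts from a known memory. Marked nodes start from known contents, and nodes born after $t$ start from zero, so we can execute every instruction sent to them. When an unmarked node is read, we take the next bit of the last item as its answer. All unmarked nodes have failed by time $T$. The simulation therefore produces the complete state at time $T$, and with it the decoder's output.

It follows that distinct source values that are decoded correctly have distinct strings. There are fewer than $2^{B+1}$ strings of length at most $B$, which proves~\eqref{eq:describe}. Finally,
\[K\Pr(\Suc)\leq\E L(t)+\sum_{j\geq1}\Pr(\Suc,\ L(t)\leq K-j)\leq\E L(t)+2.\]
\end{IEEEproof}

The minimum in~\eqref{eq:L} is awkward for a repairer that reads arbitrary amounts at arbitrary times. The following device removes it.

\begin{defn}
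Number the reads from a given node during $[0,T]$ consecutively. For $j\in\{0,\ldots,c-1\}$, \textbf{lane} $j$ of the node consists of the reads whose number is congruent to $j$ modulo $c$.
\end{defn}

Any $\ell$ consecutive reads meet exactly $\min\{c,\ell\}$ lanes. So for a node that fails by time $T$, the term $\min\{c,\ell_i(t)\}$ counts its lanes that have a read after time $t$. Suppose that the node occupies position $i$ during $[b,d)\subseteq[0,T]$. Let $t_j$ be the time of the last read in lane $j$, with $t_j=b$ for an empty lane. Then
\begin{equation}\label{eq:lanes}
\int_b^d\min\{c,\ell_i(t)\}\,dt=\sum_{j=0}^{c-1}(t_j-b).
\end{equation}
Each lane is thus rewarded with the age at its last read, exactly as a schedule is. Adaptivity does not increase this reward.

\begin{lemma}\label{lem:lane}
For a node $\nu$ born in $(0,T]$, let $Y_\nu$ be the sum, over its lanes, of the age at the last read in the lane, taken as $0$ for an empty lane. Let $R_\nu$ be its number of reads up to time $T$. If $\E R(T)<\infty$, then for every $\lambda\geq0$,
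\[\E\sum_\nu(Y_\nu-\lambda R_\nu)\leq NcT\,V(\lambda),\]
where the sum is over all nodes born in $(0,T]$.
\end{lemma}
\begin{IEEEproof}
Let $\nu$ be the $n$-th node born after time $0$ in position $i$. Condition on the source, the seed, the complete histories of the other positions, and the history of position $i$ up to the birth of $\nu$. This determines whether $\nu$ is born by time $T$. Suppose that it is. Its lifetime $D$ is independent of the conditioning.

Run the system up to time $T$ on the history in which $\nu$ never fails. This run is deterministic. In it, the reads in a given lane of $\nu$ occur at ages $a_1\leq\cdots\leq a_J$, which form a schedule $\ba$. The true run agrees with this one until $\nu$ fails. Hence the true reads in the lane are precisely those with $a_l<D$, and the lane contributes
\[\sum_{l=1}^J(a_l-a_{l-1}-\lambda)\mathbf{1}\{D>a_l\}\]
to $Y_\nu-\lambda R_\nu$. The conditional expectation of this sum is $U(\ba)-\lambda Q(\ba)\leq V(\lambda)$. Now sum over the $c$ lanes and over all $i$ and $n$. The expected number of births in $(0,T]$ is $NT$.
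\end{IEEEproof}

\begin{theorem}\label{th:converse}
Let $\theta(T)=\int_0^\infty\min\{1,a/T\}S(a)\,da$. Every system with $\E R(T)\leq rNcT$ satisfies
\begin{equation}\label{eq:converse}
K\Pr(\Suc)\leq Nc\,[F(r)+2\theta(T)]+m+N+2.
\end{equation}
\end{theorem}
\begin{IEEEproof}
We integrate the sum in~\eqref{eq:L} over $[0,T]$, one node at a time. A node alive at time $0$ or at time $T$ contributes at most $c$ times the length of its stay within $[0,T]$. The remaining life at $0$ and the age at $T$ both have density $S$. These nodes therefore contribute at most $2NcT\theta(T)$ in expectation.

Every other node $\nu$ is born and fails within $(0,T]$, and by~\eqref{eq:lanes} it contributes $Y_\nu$. Since all $Y_\nu$ are nonnegative and $\sum_\nu R_\nu\leq R(T)$, Lemma~\ref{lem:lane} bounds the expected total of these contributions by $NcT[V(\lambda)+\lambda r]$. Choose $\lambda$ to attain the minimum in~\eqref{eq:dual}. Then
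\[\frac1T\int_0^T\E L(t)\,dt\leq m+N+Nc\,[F(r)+2\theta(T)],\]
and Lemma~\ref{lem:describe} gives~\eqref{eq:converse}.
\end{IEEEproof}

The two bounds now meet.

\begin{theorem}\label{th:capacity}
For every lifetime distribution of mean one and every $r>0$,
\[C_S(r)=\min_{\lambda\geq0}\Big\{\lambda r+\sup_{\ba}\sum_{l}(a_l-a_{l-1}-\lambda)S(a_l)\Big\}.\]
The capacity is the same if only plain repairers are allowed.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:dual} the right-hand side is $F(r)$. Theorem~\ref{th:achieve}, with $c=N$ and $T=N$, shows that plain repairers achieve every $\kappa<F(r)$. Conversely, $\theta(T)\to0$ as $T\to\infty$ by dominated convergence. Dividing~\eqref{eq:converse} by $Nc$ then shows that every achievable fraction is at most $F(r)$.
\end{IEEEproof}

Thus computation inside the nodes, nonlinear coding, and data-dependent reading bring no gain in capacity. Also, by Proposition~\ref{prop:universal}, the fraction $1-1/(2r)$ of~\cite{Luby,LR} is achievable at every read rate and for every lifetime distribution.

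\section{Poisson Failures}\label{sec:poisson}
In this section $S(a)=e^{-a}$, and we write $C(r)$ for the capacity. Given $r>0$, set
\begin{equation}\label{eq:params}
\sigma=\ln(1+1/r),\qquad\lambda=\sigma-1+e^{-\sigma}>0.
\end{equation}
Since $(1+r)e^{-\sigma}=r$, these parameters satisfy
\begin{equation}\label{eq:identity}
\lambda r+e^{-\sigma}=r\sigma.
\end{equation}

\begin{lemma}\label{lem:poissonV}
With $\lambda$ as in~\eqref{eq:params}, $V(\lambda)\leq e^{-\sigma}$.
\end{lemma}
\begin{IEEEproof}
We use induction on the length of the schedule. The empty schedule has value $0$. Suppose the first read is at age $x$. Because $S(x+a)=e^{-x}S(a)$, the later reads contribute $e^{-x}$ times the value of a shorter schedule. The total is therefore at most
\[e^{-x}(x-\lambda+e^{-\sigma})=e^{-x}(1+x-\sigma)\leq e^{-\sigma},\]
where the last step is the inequality $1+y\leq e^y$.
\end{IEEEproof}

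\begin{corollary}\label{cor:poisson}
For Poisson failures, $C(r)=r\ln(1+1/r)$ for every $r>0$.
\end{corollary}
\begin{IEEEproof}
Theorem~\ref{th:capacity}, Lemma~\ref{lem:poissonV} and~\eqref{eq:identity} give $C(r)\leq r\sigma$. The schedule $a_l=l\sigma$, $l\leq J$, has yield equal to $\sigma$ times its cost. Its cost increases to $1/(e^\sigma-1)=r$ as $J\to\infty$. Hence $C(r)\geq r\sigma$.
\end{IEEEproof}

Table~\ref{tab:compare} compares the capacity with two familiar designs in the limit of large $N$. For regenerating codes we use the cut-set bound of~\cite{Dimakis}, with all other nodes helping and $rc$ bits downloaded per failure. It gives the fraction $\int_0^1\min\{1,rx\}\,dx$. In the basic form of liquid storage~\cite{Liquid}, every data unit is spread over all positions and is repaired once in a period $\tau$. This gives the fraction $e^{-\tau}$ at read rate $e^{-\tau}/\tau$. The refined algorithms of~\cite{LR} are not tabulated.

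\begin{table}[htbp]
\caption{Fraction of the raw storage that holds data, under Poisson failures.}
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
$r$ & Regenerating codes & Basic liquid storage & Capacity\\
\hline
0.1 & 0.050 & 0.175 & 0.240\\
0.5 & 0.250 & 0.426 & 0.549\\
1 & 0.500 & 0.567 & 0.693\\
2 & 0.750 & 0.703 & 0.811\\
5 & 0.900 & 0.845 & 0.912\\
\hline
\end{tabular}
\label{tab:compare}
\end{center}
\end{table}

\subsection{Attaining capacity by augmentation}
When the schedule is periodic, the layers can be merged so that no fragment ever moves. Fix an integer $G$ and $0<\gamma<1$, and let
\[\delta=\sigma/G,\qquad p=r(1-e^{-\delta}),\qquad k=\lfloor(1-\gamma)pN\rfloor.\]
Divide the source into $G$ data units of $kc$ bits, each encoded by an $[N,k]$ Reed--Solomon code. A member of cohort $n$ in position $i$ holds fragment $i$ of unit $n\bmod G$ for the rest of its life. The encoder sets this up for all $n\leq0$.

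\begin{weakest}
At time $n\delta$, for $n\geq1$:
\begin{enumerate}
\item Read unit $n\bmod G$ from $k$ of the live nodes that hold it, and decode it. Halt if there are too few.
\item Write fragments of this unit on all live members of cohort $n$.
\end{enumerate}
\end{weakest}

The unit being served has waited the longest, so it has the smallest expected number of live fragments. It receives all the nodes born since the previous step.

\begin{proposition}\label{prop:augment}
For every $0<\kappa<C(r)$, weakest-first augmentation with suitable $G$ and $\gamma$ meets the guarantees of Theorem~\ref{th:achieve}. It writes to each node at most once.
\end{proposition}
\begin{IEEEproof}
Just before step $n$, and provided the repairer has not halted, the holders of unit $n\bmod G$ are the live members of cohorts $n-G,n-2G,\ldots$. A position contains such a node with probability
\[\sum_{l\geq1}e^{-l\sigma}(1-e^{-\delta})=p,\]
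independently across positions. There are fewer than $k$ of them with probability at most $e^{-\gamma^2pN/2}$. Between two services a unit only loses holders. A union bound over the steps up to time $T+\sigma$ therefore gives the reliability guarantee.

The normalized read rate is $k/(N\delta)\leq r$. The stored fraction $Gk/N$ tends to $(1-\gamma)r\sigma(1-e^{-\delta})/\delta$ as $N\to\infty$. This exceeds $\kappa$ for large $G$ and small $\gamma$. Processing one stripe at a time gives the memory bound.
\end{IEEEproof}

This also explains the gain over basic liquid storage. There, the space of a lost fragment stays empty until its own data unit is repaired. Here, a new node is filled almost immediately on behalf of whichever unit needs it most.

\subsection{A strong converse}
Finally, we show that exceeding capacity leads to data loss with overwhelming probability, and after a time that does not grow with $N$.

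\begin{theorem}\label{th:strong}
Let $r,T,\zeta>0$, let $\lambda$ be as in~\eqref{eq:params}, and suppose that
\begin{equation}\label{eq:toobig}
K\geq m+N+Nc\,[C(r)+\lambda/T+3\zeta].
\end{equation}
Then every system with Poisson failures satisfies
\[\Pr\big(\Suc,\ R(T)\leq rNcT\big)\leq e^{-\zeta^2NT/2}+\frac{K}{\zeta Nc}\,2^{1-\zeta Nc}.\]
\end{theorem}
\begin{IEEEproof}
Let $A_{ij}(t)$ be the time elapsed since the latest of three events: time $0$, the birth of the current node in position $i$, and the last read in lane $j$ of that node. Write $\sum_{(i,d)}$ for a sum over the failures in $(0,T]$, where $i$ is the position and $d$ is the time. By~\eqref{eq:lanes},
\begin{equation}\label{eq:W}
\int_0^TL(t)\,dt=(m+N+Nc)T-W,\qquad W=\sum_{(i,d)}\sum_jA_{ij}(d-).
\end{equation}
We bound $W$ from below with a potential. Put
\[g(a)=e^{\min\{a,\sigma\}-\sigma}-e^{-\sigma},\qquad\Phi(a)=\min\{a,\sigma\}-g(a).\]
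Then
\[0\leq g\leq1,\qquad\Phi(0)=0,\qquad0\leq\Phi\leq\lambda,\qquad\Phi'=1-e^{-\sigma}-g,\qquad a\geq\Phi(a)+g(a).\]
The potential $\sum_{i,j}\Phi(A_{ij}(t))$ starts at $0$ and ends at no more than $\lambda Nc$. Between events it grows at rate $\sum_{i,j}\Phi'(A_{ij})$. A read lowers it by at most $\lambda$, and a failure $(i,d)$ lowers it by $\sum_j\Phi(A_{ij}(d-))$. Therefore
\[\sum_{(i,d)}\sum_j\Phi(A_{ij}(d-))\geq(1-e^{-\sigma})NcT-\int_0^T\sum_{i,j}g(A_{ij}(t))\,dt-\lambda\,[R(T)+Nc].\]
Define $H_i(t)=c^{-1}\sum_jg(A_{ij}(t-))\in[0,1]$ and
\[M=\sum_{(i,d)}H_i(d)-\int_0^T\sum_iH_i(t)\,dt.\]
Using $a\geq\Phi(a)+g(a)$, we obtain
\begin{equation}\label{eq:Wbound}
W\geq(1-e^{-\sigma})NcT-\lambda\,[R(T)+Nc]+cM.
\end{equation}

The processes $H_i$ are bounded, and they are predictable with respect to the filtration generated by the source, the seed and the failure history. The exponential martingale of the unit-rate Poisson processes~\cite{Bremaud} gives
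\[\E\exp\Big(-\zeta\sum_{(i,d)}H_i(d)+\int_0^T\sum_i\big(1-e^{-\zeta H_i(t)}\big)\,dt\Big)=1.\]
Since $1-e^{-x}\geq x-x^2/2$ for $x\geq0$, it follows that $\E e^{-\zeta M}\leq e^{\zeta^2NT/2}$. Markov's inequality then gives
\begin{equation}\label{eq:M}
\Pr(M\leq-\zeta NT)\leq e^{-\zeta^2NT/2}.
\end{equation}

Let $\Delta=\zeta Nc$, and let $\mathcal{E}$ be the event that $\Suc$ occurs, $R(T)\leq rNcT$ and $M>-\zeta NT$. On $\mathcal{E}$, equations~\eqref{eq:identity} and~\eqref{eq:toobig}--\eqref{eq:Wbound} show that
\[\frac1T\int_0^TL(t)\,dt\leq m+N+Nc\,[C(r)+\lambda/T+\zeta]\leq K-2\Delta.\]
As $L\geq0$, the inequality $L(t)\leq K-\Delta$ then holds for at least a fraction $\Delta/K$ of the times $t\in[0,T]$. By Fubini's theorem and~\eqref{eq:describe},
\[\frac{\Delta}{K}\Pr(\mathcal{E})\leq\frac1T\int_0^T\Pr(\Suc,\ L(t)\leq K-\Delta)\,dt\leq2^{1-\Delta}.\]
Adding~\eqref{eq:M} completes the proof.
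\end{IEEEproof}

For instance, suppose that $K/(Nc)$ exceeds $C(r)$ by a fixed $\epsilon>0$, that $m=o(Nc)$, and that $c\to\infty$. Taking $\zeta=\epsilon/5$ and $T=5\lambda/\epsilon$, we see that a repairer that keeps within its read budget loses the source by time $T$ with probability $1-e^{-\Omega(N)}$.

\section{Conclusion}
The capacity of a storage system with random node failures equals the largest expected age at which a single node can be read for the last time, under the same read budget. For Poisson failures this is $r\ln(1+1/r)$, and it is attained by giving each batch of new nodes to the weakest data unit. Our constructions are asymptotic in the number of nodes, and we have not determined the best rate of convergence to capacity. It also remains to find the capacity when failures are correlated across positions.

\end{document}
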